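# Proof of a reentrant Mott–superfluid–Mott transition in a biased Bose-Hubbard ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a half-filled two-leg ladder with hard-core bosons on one leg and noninteracting bosons on the other, and establish superfluid and insulating regimes rigorously in the thermodynamic limit. For equal hopping on the two legs and a small energy bias, we prove that the rung tunnelling turns a superfluid into a Mott insulator. When the hard-core leg has a much smaller hopping, we prove a reentrant sequence of insulator, superfluid and insulator. The ratio between the two ends of the superfluid window can be made arbitrarily large. The main step is a bound of order $1/L$ on the charge gap at commensurate filling. We obtain it by mapping the worldlines onto a random surface and showing that this surface is rough.

## I. Introduction

Lattice bosons at commensurate filling form a superfluid (SF) or a Mott insulator (MI), depending on the balance between hopping and repulsion [1]. A two-leg ladder offers a further control parameter, the rung tunnelling $h$. The symmetric half-filled ladder has a rung-Mott phase, which was predicted for hard-core bosons [2] and has recently been mapped for soft-core bosons [3] and probed experimentally [4]. At one boson per site, tilting the rungs produces a reentrant transition [5].

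Fan, Zhou and Jia [6] considered the half-filled ladder whose legs differ in interaction and in potential energy. Their density-matrix renormalization-group data, for up to 40 rungs, indicate that raising $h$ can drive an SF–MI transition and even an MI–SF–MI sequence. They estimated the boundary by equating a single-rung interaction with the numerically known critical coupling of the chain. The closely related Jaynes-Cummings-Hubbard (JCH) model has been studied by mean-field and numerical methods [7–9].

Rigorous results are much scarcer. The MI is under control at small hopping [10,11], and both phases are known for a reflection-positive model in higher dimensions [12]. The difficult part is the one-dimensional SF. It has no condensate, and the Lieb-Schultz-Mattis argument says nothing at one boson per rung. Finite-size data cannot exclude an exponentially small gap, which is in fact predicted when both legs are hard-core [2]. The roughening theorems of Refs. [13–15] concern symmetric gradient potentials, whereas worldline weights are one-sided. We know of no published proof of an SF phase in this setting.

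In this work we give such a proof at infinite interaction bias. It yields the SF–MI transition for the Hamiltonian of Ref. [6] at small energy bias. It also yields the reentrant transition, once the hopping is allowed to be biased as well. No numerical input is used. We borrow the scale-by-scale neutralization of defects from Fröhlich and Spencer [13], the deformation of configurations from proofs of the Mermin-Wagner theorem [16], and the counting of sparse defects from Ref. [17].

## II. Model and method

The ladder is a ring of $L$ rungs. The spin-down leg carries free bosons $a_j$, and the spin-up leg carries hard-core bosons $\sigma_j$. The Hamiltonian is

$$
H=-\sum_j\big(t\,a_j^\dagger a_{j+1}+t'\sigma_j^\dagger\sigma_{j+1}+h\,a_j^\dagger\sigma_j+\text{H.c.}\big)+\Delta\sum_j(n_j^\sigma-n_j^a),\tag{1}
$$

with $t>0$, $0\le t'\le t$, $h\ge0$ and real $\Delta$. For $t'=t$ this is the model of Ref. [6] with $U_\uparrow=\infty$ and $U_\downarrow=0$. For $t'=0$ it is the JCH chain. The bottom of the free band lies above that of the hard-core band by

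$$D=-2\Delta-2t+2t'.$$

Let $E(N)$ be the ground-state energy with $N$ bosons. At half filling the charge gap is

$$\delta_L=\mu^+-\mu^-,\qquad \mu^\pm=\pm[E(L\pm1)-E(L)].$$

Following Ref. [6], we call the system an SF if $\delta_L\to0$ and an MI if $\liminf\delta_L>0$.

We work with

$$
K=H-\mu N=\sum_j\Big[\varepsilon n_j^a+t|\nabla a_j|^2+\nu n_j^\sigma+t'|\nabla\sigma_j|^2-h(a_j^\dagger\sigma_j+\text{H.c.})\Big].\tag{2}
$$

Here $|\nabla a_j|^2=(a_{j+1}-a_j)^\dagger(a_{j+1}-a_j)$, $\varepsilon=-\Delta-2t-\mu$ and $\nu=\varepsilon-D$.

Appendix A shows that $E(N)$ is convex. For $\mu=(\mu^++\mu^-)/2$, the lowest eigenvalue $K_N$ of $K$ in the $N$-particle sector therefore obeys

$$K_N\ge E_0+\tfrac12|N-L|\,\delta_L,\qquad E_0=K_L.\tag{3}$$

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. Constants $C'$ may depend on the parameters of $H$, but not on $L$.

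## III. Results

### A. Phase diagram

**Theorem.** There are absolute constants $c\le1\le C$ such that the following hold.

1. If
$$0<h\le ct,\qquad |D|\le c\,h\min\{1,(h/t')^{1/5}\},\tag{4}$$
then $0\le\delta_L\le C'/L$ for all large $L$.
2. If $h\ge C(t+|\Delta|)$, the system is an MI.
3. If $D>4t'$, there is an $h_1>0$ such that the system is an MI for $h\le h_1$.

**Corollary 1 (equal hopping).** Let $t'=t$ and $\Delta=0$. The system is an SF for $0<h\le ct$ and an MI for $h\ge Ct$. For small $\Delta\ne0$, the SF persists whenever $h\le ct$ and $2|\Delta|\le c\,h^{6/5}t^{-1/5}$.

**Corollary 2 (reentrance).** Fix $t$, $t'$ and $\Delta$ with $4t'<D<c^2t$. As $h$ increases, the system is

$$
\text{MI for } h\le h_1,\qquad \text{SF for } D/c\le h\le ct,\qquad \text{MI for } h\ge C(t+|\Delta|).
$$

Both corollaries follow by substitution. The ratio $c^2t/D$ between the ends of the window in Corollary 2 can be arbitrarily large.

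### B. Insulating regimes

We use Theorems 1 and 2 of Yarotsky [11], which allow infinite-dimensional sites. Let $k_j\ge0$ be a translation-invariant on-site operator with a unique zero-energy state and a gap. Put $\bar k_j=(k_j+k_{j+1})/2$, in units in which $\bar k_j$ has gap one, and let $\phi_j$ be a translation-invariant bond term. Then $\sum_j(\bar k_j+\phi_j)$ has a unique ground state and an $L$-independent gap in either of two cases:

- $|\langle\phi_j\rangle|\le\alpha\langle\bar k_j\rangle+\alpha'$, with $\alpha$ and $\alpha'$ below absolute thresholds;
- $\phi_j$ is the sum of a term bounded by $\alpha\bar k_j$, with any $\alpha<1$, and a term whose norm is below an $\alpha$-dependent threshold.

These conditions persist as $\phi_j$ is scaled to zero. The ground state of $K$ thus keeps its unperturbed particle number, and $\delta_L$ is at least twice the gap of $K$.

For part 2, take $\mu=-0.7h$ and treat the leg hopping and the bias as the perturbation. The rung levels are $0$ and $0.7hn\pm h\sqrt n$ for $n\ge1$. The lowest has $n=1$, the gap exceeds $h/4$, and the rung occupation obeys $n_j\le C(1+k_j/h)$. The perturbation is bounded by $C(t+|\Delta|)(n_j+n_{j+1})$, so the first case applies.

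For part 3, choose $\varepsilon=(D-4t')/2$ and $k_j=(\varepsilon+2t)n_j^a+(D/2)(1-n_j^\sigma)$. The leg hopping has relative bound $\max\{2t/(\varepsilon+2t),\,4t'/D\}<1$. The rung matrix element out of the unperturbed state has norm $h$, and the remaining rung elements are bounded by $C'hk_j$. The second case applies for small $h$.

### C. Superfluid regime

Assume Eq. (4) and take $\mu=(\mu^++\mu^-)/2$. Define $\xi=\max\{1,(t'/h)^{2/5}\}$ and measure energies in units of $h/\sqrt\xi$. Then

$$h=\sqrt\xi,\qquad t'\le\xi^3,\qquad |D|\le c,\qquad \ell\equiv\sqrt t\ge\xi\,(t/h)^{1/6},$$

and $t'=\xi^3$ whenever $\xi>1$. Appendix A shows that $c\le\varepsilon,\nu\le C$.

Divide the ring into blocks of between $\Lambda$ and $2\Lambda$ rungs, where $\Lambda=\lceil M_1\ell\rceil$. Divide imaginary time into steps $\tau_0$, and set $\beta=L^2\tau_0$. The absolute constants $M_1$ and $\tau_0$ are fixed in Appendices A and B. The ratio $t/h$ is taken large after all other constants are fixed, and $L$ is taken large last.

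**Worldlines.** Expand $\Xi=\operatorname{Tr}e^{-\beta K}$ in $h$ and in the hard-core hopping, and apply Wick's theorem to the free leg. All weights are nonnegative and define a probability $P$. A configuration consists of a trajectory of the hard-core leg, with emission and absorption events of weight $h$, together with free worldlines. These have the propagator

$$G(j,s)=e^{-\varepsilon s}p_s(j),$$

where $p_s$ is the transition probability of a walk that jumps to each neighbour at rate $t$. A free worldline is either an *excursion* from an emission to an absorption, or a closed loop. The loops are independent of everything else.

Whenever a free worldline crosses a time $l\tau_0$, with $l$ an integer, cut it with probability $1/2$. Consider a piece that starts at a cut in block $i$ at time $l\tau_0$. Suppose it ends at a cut in block $i$ or $i-1$ at time $(l+d)\tau_0$, with $d=1$ or $2$.

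Summed over paths, such a piece has weight $2^{1-d}G(j-j',d\tau_0)$. By the local central limit theorem, this is at least a fixed number $\varrho=c/\ell$. Declare the piece *direct* with probability $\varrho/(2^{1-d}G)$. All direct pieces then have the same weight $\varrho$.

**The random surface.** Place a vertex at $(i,l)$ for the direct pieces that start in block $i$ at time $l\tau_0$. Place a vertex at $(i+\frac12,l-\frac32)$ for those that end there. The four kinds of direct pieces join each starting vertex to its four diagonal neighbours. This gives a bipartite square lattice on a torus. Let $k_e$ be the number of direct pieces on the edge $e$.

Let $\mathcal Y$ record all cuts and everything else except the direct pieces. Given $\mathcal Y$, the direct pieces form a uniformly random matching of the loose ends along the edges. Counting matchings gives

$$P(k\,|\,\mathcal Y)\propto\prod_e\frac1{k_e!},\qquad \sum_{e\ni v}k_e\ \text{fixed at every vertex } v.\tag{5}$$

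Orient the edges from starting to ending vertices. Two allowed $k$ differ by a divergence-free flow, so $k=k^0+\nabla m$ for a reference $k^0$ and an integer height $m$ on the faces. The height may change by an integer around each cycle of the torus.

The total length of all worldlines is $\beta N=\text{const}+\tau_0\sum_ed_ek_e$. Here $\sum_ek_e$ is fixed, and $d_e-\frac32$ is the vertical extent of $e$. Hence, up to a constant determined by $\mathcal Y$, the particle number $N$ is the increase of $m$ once around the ring.

The next two statements are proved in Appendices B and C.

**Proposition 1.** Given $k_0$ and $p>0$, let $t/h$ be large enough. Then every set $S$ of edges that fits in a time interval of length $L$ satisfies

$$P(k_e<k_0\text{ for all }e\in S)\le C'p^{|S|}.\tag{6}$$

**Proposition 2.** There are absolute $k_0$ and $p$ for which Eqs. (5) and (6) imply

$$\sum_n\sqrt{P(N=n+1)\,P(N=n-1)}\ge e^{-C'L}.\tag{7}$$

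**Closing of the gap.** Since $\Xi\ge e^{-\beta E_0}$,

$$P(N=n)\le e^{-(\beta-1)(K_n-E_0)}\operatorname{Tr}_ne^{-(K-E_0)}.$$

The traces sum to at most $e^{C'L}$, because $E_0\le0$ and $K\ge\frac\varepsilon2\sum_jn^a_j-C'L$. Equation (3) gives $K_{n+1}+K_{n-1}-2E_0\ge\delta_L$ for every $n$. The left side of Eq. (7) is therefore at most $e^{C'L-(\beta-1)\delta_L/2}$. With $\beta=L^2\tau_0$, we conclude that $\delta_L\le C'/L$. This proves part 1.

## IV. Discussion and conclusion

The reentrance has a simple interpretation. At small $h$, the bias fills the hard-core leg and leaves the free leg empty. At intermediate $h$, many bosons share each long-wavelength mode of the free leg, and they exchange so readily that the worldline surface is rough. At large $h$, each rung binds one boson. The required difference between $t$ and $t'$ arises naturally in the spin-dependent lattices proposed in Ref. [6].

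The theorem has definite limits. Its constants are not evaluated, and it does not fix the number or the universality class of the transitions. Corollary 2 needs $t'\ll t$. It therefore does not confirm the particular window $2.0\lesssim h/t\lesssim5.1$ reported in Ref. [6] for $t'=t$, $U_\downarrow=3.6t$ and $\Delta=10t$.

In conclusion, we have proved that a half-filled biased ladder has a gapless phase at nonzero rung tunnelling. Together with the insulating regimes, this establishes a rung-driven SF–MI transition at equal hopping and an MI–SF–MI sequence at unequal hopping.

## Appendix A: Convexity and local energy bounds

### 1. Convexity

We use a Lieb-Mattis overlap argument [18]. First replace the hard core by a finite repulsion $U$. Take two copies $b,b'$ of the ladder with $2N$ bosons in total. On each site set $p=(b+b')/\sqrt2$ and $q=(b-b')/(i\sqrt2)$.

The one-body terms keep their form. The interaction is a function of $n_p+n_q$, plus

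$$\tfrac U4(n_b-n_{b'})^2=-\tfrac U4(p^\dagger q-q^\dagger p)^2.$$

All off-diagonal elements in the $p,q$ occupation basis are thus nonpositive. The sector that is even under $b\leftrightarrow b'$, which has $N_q$ even, has a nonnegative ground state. This state overlaps

$$\Big(\sum b^\dagger\Big)^N\Big(\sum b'^\dagger\Big)^N|0\rangle\propto\Big[\Big(\sum p^\dagger\Big)^2+\Big(\sum q^\dagger\Big)^2\Big]^N|0\rangle,$$

whose coefficients in that sector are all positive. Its energy is therefore at least $2E(N)$.

The symmetrized product of the ground states with $N+1$ and $N-1$ bosons lies in the same sector. Hence $E(N+1)+E(N-1)\ge2E(N)$. Now let $U\to\infty$.

### 2. Local bounds

We use the setting of Sec. III C. Write $\mathcal E(\tilde K)$ for the lowest eigenvalue of $\tilde K$ over all particle numbers, so that $\mathcal E(K)=E_0$.

**Lemma 1.** For suitable absolute constants $M_1$ and $V$, the following hold.

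(a) $c\le\varepsilon,\nu\le C$.

(b) Let $\tilde K=K+\sum_j(w_jn_j^a+w'_jn_j^\sigma)$, with $w_j\ge-\varepsilon/2$ and $w_j'\ge-\xi$. Let $\omega_j$ be the periodization of $e^{-|j-j_0|/\Lambda'}$, with $\Lambda'\ge\Lambda$. In a ground state of $\tilde K$,

$$A\equiv\sum_j\omega_j\langle n_j^a\rangle\le C\Lambda',\qquad Y\equiv\sum_j\omega_j\langle n_j^\sigma\rangle\le C\Lambda'/\xi,$$

where $C$ does not depend on $M_1$ or $V$.

(c) For every union $X$ of blocks, $\mathcal E(K+V\sum_{j\in X}n_j^a)\ge E_0+c|X|$.

*Proof of (a).* On a box of at most $2n$ sites, the Jordan-Wigner transformation and the gap of the Neumann Laplacian give

$$\sum_{\rm box}|\nabla\sigma_j|^2\ge n^{-2}(N^\sigma_{\rm box}-1).\tag{A1}$$

We bound $K-\nu N$ from below in the sector $N=L$ in two ways.

First, Eq. (A1) with $n=\lceil\xi\rceil$ bounds the hard-core kinetic energy by $c\xi N^\sigma-CL$. Also $h(a^\dagger\sigma+\text{H.c.})\le c\xi n^\sigma+n^a/c$. Hence $K-\nu N\ge-CL$.

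Second, drop the hard-core kinetic energy and the $D$ term, the latter at a cost $|D|L$. Write the rest as half a sum over pairs of adjacent rungs. In each pair, the antisymmetric free mode contributes at least $-h^2/4t$. The symmetric mode and the two hard-core sites, with $n\ge1$ bosons in all, have lowest energy

$$-h\sqrt{2n-1}\ge-h(n+1)/\sqrt3.$$

The last bound also holds for $n=0$. Summing gives $K-\nu N\ge-(\frac{\sqrt3}2h+\frac{h^2}{8t}+|D|)L$.

Convexity and $E(0)=0$ imply $\mu\ge E(L)/L$. The two bounds therefore give $\varepsilon,\nu\le\min\{C,0.9h\}$.

Next we construct a trial state. Take a box of $n=\lceil M\xi\rceil$ sites, with $M$ large. Choose a normalized profile $u_j\ge0$ that vanishes at both end sites, with $(\sum u_j)^2\ge0.95n$ and $\sum|\nabla u_j|^2\le C_0/n^2$. Put the hard-core leg in the state

$$\Big(\sqrt{1-ny^2}+y\sqrt n\sum_ju_j\sigma_j^\dagger\Big)|0\rangle,$$

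and give the free leg a coherent amplitude $\alpha$. With $\tilde\nu=\nu+C_0\xi/M^2$, the energy per site is at most

$$e=\varepsilon\alpha^2+\tilde\nu y^2-2\alpha y\sqrt{0.95\,\xi(1-ny^2)}.\tag{A2}$$

Fix $M$ so that $\varepsilon C_0/M^2\le0.01$. Tile the ring with boxes having $ny^2=\frac12$. Comparison with $E_0\ge(\nu-C)L$ gives

$$\varepsilon\alpha^2\ge c\alpha-C-2|\nu|\quad\text{for all }\alpha>0.$$

This forces first $\varepsilon>0$ and then $\varepsilon\ge c$. For small $|D|$ we also get $\nu\ge c$.

For later use, note that $\varepsilon\tilde\nu\le0.82\xi$. Choosing $y=\alpha\sqrt{0.94\xi}/\tilde\nu$ and a small absolute $\alpha$ in Eq. (A2) then gives

$$e\le-0.14\,\varepsilon\alpha^2.\tag{A3}$$

*Proof of (b).* In a ground state, $\langle a_j^\dagger[\tilde K,a_j]\rangle\ge0$ and $\langle\sigma_j^\dagger[\tilde K,\sigma_j]\rangle\ge0$. Multiply by $\omega_j$, sum by parts, and use $t\nabla^2\omega\le2\omega/M_1^2$. For $M_1^2\ge4/\varepsilon$, this yields

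$$\tfrac\varepsilon4A\le h\sqrt{AY},\qquad t'\sum_j\frac{\omega_j+\omega_{j+1}}2\langle|\nabla\sigma_j|^2\rangle\le(\xi+1)Y+h\sqrt{AY}.$$

Thus $A\le C\xi Y$, and the weighted kinetic energy is at most $C_2\xi Y$ for an absolute $C_2\ge1$.

If $\xi\le2\sqrt{C_2}$, the claim follows from $n^\sigma_j\le1$. Otherwise apply Eq. (A1) with $n=\lfloor\xi/(2\sqrt{C_2})\rfloor$. The weight $\omega$ varies by less than a factor of two on a box, and $t'/n^2\ge4C_2\xi$. Hence $Y/2-C\Lambda'/n\le Y/4$, which proves (b).

*Proof of (c).* Start from a ground state of $K+V\sum_Xn_j^a$ with definite particle number. Let $f_j\in[0,1]$ vanish outside $X$ and at the ends of each block. Let it equal one on the central 99% of each block in $X$, with $|\nabla f|\le C/\Lambda$.

Apply amplitude damping to the hard-core leg, with $\sigma_j\to\chi_j\sigma_j$ and $\chi_j=\cos(\pi f_j/2)$. This empties the central parts and does not increase the $\nu$ term. With $\tilde\chi_j=\sin(\pi f_j/2)$,

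$$|\nabla(\chi\sigma)|^2+|\nabla(\tilde\chi\sigma)|^2\le|\nabla\sigma|^2+C|\nabla f|^2.$$

The kinetic energy therefore rises by at most $C|X|/M_1^2$. The rung energy rises by at most $\sum_X\langle Vn_j^a+\xi n_j^\sigma/V\rangle$. By (b), the damped state satisfies

$$\langle K\rangle\le\mathcal E\Big(K+V\sum_Xn_j^a\Big)+C|X|\,(V^{-1}+M_1^{-2}).$$

Now displace $a_j$ by $\alpha f_j$, and fill the emptied parts with the boxes of Eq. (A3). Cross terms vanish because the damped state is $U(1)$ invariant. The energy changes by at most $(-0.12\,\varepsilon\alpha^2+C/M_1^2)|X|$. The final energy is at least $E_0$, so (c) follows for large $V$ and $M_1$. ∎

## Appendix B: Proof of Proposition 1

A *cell* $Z$ is a block times a time step. Let $S$ be a set of cells within a time interval of length $L$. We measure distances by $|\Delta j|/\Lambda+|\Delta\tau|$, with time unwrapped along worldlines.

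We count only direct pieces of excursions, so the closed loops can be discarded. This divides $\Xi$ by at most two and can only decrease the modified traces below.

Hölder's inequality for Schatten norms gives

$$\frac{\operatorname{Tr}\mathcal Te^{-\int K(\tau)d\tau}}{\Xi}\le\exp\Big[\frac1\beta\int_0^\beta\ln\frac{\operatorname{Tr}e^{-\beta K(\tau)}}{\Xi}\,d\tau\Big].$$

If $K(\tau)\ge\tilde K(\tau)$, with $\tilde K$ as in Lemma 1(b), the logarithm is at most $\beta[E_0-\mathcal E(\tilde K)]+C'L$. Suppose $K(\tau)=K$ outside a time interval of length $O(L)$. Since $\beta=L^2\tau_0$, the ratio is then at most

$$C'\exp\int[E_0-\mathcal E(\tilde K(\tau))]\,d\tau.\tag{B1}$$

The variational principle bounds the integrand by minus the expectation of the added potential in a ground state of $\tilde K$. We apply Eq. (B1) three times.

**1. Depleted cells.** Let $O_Z$ be the total time that excursions spend in $Z$. Lemma 1(c) gives

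$$\langle e^{-V\sum_SO_Z}\rangle\le C'e^{-c\Lambda\tau_0|S|}.$$

Hence, for an absolute $\gamma>0$, the probability that $O_Z\le\gamma\Lambda\tau_0$ for all $Z\in S$ is at most $C'e^{-c\Lambda\tau_0|S|}$.

**2. Distant endpoints.** Let $O_Z^{\rm far}$ be the part of $O_Z$ due to excursions with an endpoint farther than $R$ from $Z$. On the infinite chain, $p_s(j)$ is within constant factors of

$$(1+ts+|j|)^{-1/2}e^{-\zeta_s(j)},\qquad\zeta_s(j)=\max_\theta[\theta j-2ts(\cosh\theta-1)],$$

by Ref. [19]. Inserting the maximizer for $2s$ shows that $\zeta_s-\zeta_{2s}\ge c\min\{j^2/ts,|j|\}$. For a small absolute $\kappa$, it follows that

$$e^{\varepsilon s/4}G(j,s)\le Ce^{-\kappa(|j|/\Lambda+s)}G'(j,s),\qquad G'(j,s)=e^{-\varepsilon s/4}p_{2s}(j).$$

Summing over images extends this bound to the ring.

Weight the configurations by $\exp(\frac\varepsilon4\sum_SO_Z^{\rm far})$. Use $e^x-1\le xe^x$ for each excursion, split it at its visit to $Z$, and apply the semigroup property of $G'$. The weight of an excursion from $z$ to $z'$ increases by at most

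$$C\xi e^{-\kappa R/2}\tau_0\,G'(z,z')\sum_{Z\in S}\sqrt{\omega_Z(z)\omega_Z(z')}\le g(z)G'(z,z')g(z').$$

Here $\omega_Z(z)=e^{-\kappa\,{\rm dist}(z,Z)}$ and $g^2=C\xi e^{-\kappa R/2}\tau_0\sum_Z\omega_Z$. The sums include periodic images in time.

The right side is the excursion weight of a second free species, with offset $\varepsilon/4$, hopping $2t$ and rung coupling $g$. Complete the square using half of its Hamiltonian. The other half contributes a factor of at most two to the trace. What remains is the potential $-(8/\varepsilon)g^2$ on the hard-core leg.

For large $R$ this potential is at least $-\xi$, because $\tau_0\sum_Z\omega_Z\le C$. At times farther than $L$ from $S$ it is exponentially small in $L$, so these times contribute a bounded factor. Lemma 1(b) and Eq. (B1) give

$$\big\langle e^{\frac\varepsilon4\sum_SO_Z^{\rm far}}\big\rangle\le C'\exp\big(Ce^{-\kappa R/2}\Lambda\tau_0|S|\big),$$

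with $C$ independent of $R$ and $\tau_0$. Fix $R$ large. The probability that $O_Z^{\rm far}\ge\gamma\Lambda\tau_0/4$ for all $Z\in S$ is then at most $C'e^{-c\Lambda\tau_0|S|}$.

**3. Frequent rung events.** Let $U_Z$ consist of the blocks within $R\Lambda$ rungs of $Z$, at times within $3\tau_0$ of $Z$. Assume that these regions are disjoint for $Z\in S$. Multiply $h$ by $1+\theta$ on them, with $\theta=\sqrt{\varepsilon/2}$. Since

$$\theta h(a^\dagger\sigma+\text{H.c.})\le\tfrac\varepsilon2n^a+\xi n^\sigma,$$

Lemma 1(b) and Eq. (B1) bound the mean of $(1+\theta)^{\#\text{events}}$ by $C'e^{CR\Lambda\tau_0|S|}$. Fix $\tau_0\ll1/R$. The probability that every $U_Z$ contains at least $\gamma\Lambda/4$ events is then at most $C'e^{-c\Lambda|S|}$.

**Conclusion.** Suppose that none of these three events occurs at $Z$. Each excursion with both endpoints within distance $R$ of $Z$ spends at most $\tau_0$ there, so at least $3\gamma\Lambda/4$ of them visit $Z$. At least $\gamma\Lambda/2$ of these start more than $3\tau_0$ before $Z$ and end more than $3\tau_0$ after it.

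Given the endpoints and durations of all excursions, their paths are independent random-walk bridges. Fix an edge $e$ whose starting vertex corresponds to $Z$. For each excursion with endpoints as just described, all relevant transition probabilities are of order $1/\ell$. It therefore contains a direct piece on $e$ with probability at least

$$c\,\Lambda^2\,\frac{\ell^{-1}\varrho\,\ell^{-1}}{\ell^{-1}}\ge c.$$

Given these endpoints, $k_e<k_0$ has probability at most $e^{-c\Lambda}$ for large $\ell$. These events are controlled by disjoint sets of bridges when the cells are far apart.

Finally, select from the edges in Eq. (6) a fixed fraction whose cells are far apart. Each selected edge has $k_e<k_0$ for one of the four reasons above, and one reason applies to at least a quarter of them. Summing over the assignments bounds the probability by $C'(4e^{-c\Lambda})^{c|S|}$. This proves Proposition 1. ∎

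## Appendix C: Proof of Proposition 2

Rescale the torus so that adjacent faces are at unit distance. Its spatial circumference $\mathcal L$ is of order $L$, and it has at most $C'L^3$ faces. We will choose a large integer $\lambda$, then an integer $B\ge20\lambda^2$, and take $k_0=B^4$.

### 1. A real-valued height

Put $\varphi=m+\eta$, with $\eta_x$ independent and uniform on $[0,1)$ for each face $x$. Heights are taken modulo a common integer. On each edge, draw an independent integer $v_e$ with probability proportional to $g(v)=(1-v^2/B^2)_+^4$, and record the offset $o_e=k_e-v_e$.

Given $\mathcal Y$ and the offsets, $v_e=k_e^0+\nabla\lfloor\varphi\rfloor_e-o_e$. The real variable $u_e=k_e^0+\nabla\varphi_e-o_e$ obeys $|u_e-v_e|<1$. By Eq. (5), the density of $\varphi$ is proportional to

$$\prod_e\frac{g(v_e)}{(o_e+v_e)!}\propto\prod_e\big[g(v_e)r_e\,\bar o_e^{\,-u_e}\big]\prod_xe^{b_x\eta_x}.$$

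Here $\bar o_e=\max\{o_e,1\}$ and $r_e=\bar o_e!\,\bar o_e^{\,v_e}/(o_e+v_e)!$, with $r_e=0$ if $o_e+v_e<0$. The number $b_x$ is the alternating sum of $\ln\bar o_e$ around $x$.

If $o_e\ge B^3$, then $1-1/B\le r_e\le1$ on the support of $g$. Put $q(u)=(1-u^2/B^2-3/B)_+$, so that $q(u_e)^4\le g(v_e)$. The edge and face factors are therefore at least

$$F_e(u_e)=(1-1/B)\,q(u_e)^4\,\bar o_e^{\,-u_e}\,\mathbf 1\{o_e\ge B^3\}\quad\text{and}\quad e^{-1/B}\,\mathbf 1\{|b_x|\le1/B\}.$$

Split each factor into this *smooth* term and a *defective* remainder, and sample which term is used. A face is a *defect* if it or one of its edges is defective. A defective factor depends on $\varphi$ at one defect or at two adjacent defects. It is unchanged when these values are shifted by a common integer.

Given $\mathcal Y$ and $\varphi$, the edges are independent. Summing over $v_e$ gives the conditional bounds

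$$P(e\text{ defective})\le C/B\ \text{ if }k_e\ge B^4,\qquad\big\langle q(u_e)^{-4}\,\mathbf 1\{e\text{ smooth}\}\big\rangle\le C.\tag{C1}$$

Every defect has one of four causes.

1. One of its edges has $k_e<B^4$. This is controlled by Eq. (6).
2. Its four edges, in cyclic order, have $k_e\ge B^4$ and $|\ln(k_1k_3/k_2k_4)|>1/(2B)$. Moving its height by $B^2$ in the favourable direction then multiplies the weight in Eq. (5) by at least $e^{B/4}$. For $n$ nonadjacent faces, this cause has probability at most $(2e^{-B/4})^n$.
3. An edge with $k_e\ge B^4$ is defective. This is controlled by Eq. (C1).
4. The face is defective although $|b_x|\le1/B$. This has conditional probability at most $2/B$, independently for different faces.

The list is complete, since excluding the first two causes gives $|b_x|\le1/B$. In any set of defects, one cause applies to at least a quarter of the faces. Hence, for a set $S$ of faces of diameter at most $\mathcal L$,

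$$P(\text{all faces of }S\text{ are defects})\le C'p_*^{|S|},\tag{C2}$$

where $p_*$ is arbitrarily small for large $B$ and small $p$.

### 2. Holes and waves

Define the scales

$$r_0=1,\quad m_k=k+10,\quad\rho_k=4^{m_k+3}r_k,\quad s_k=2^{m_k}\rho_k,\quad r_{k+1}=4s_k.$$

Let $k_*$ be the last level with $r_k\le\mathcal L/10$. Then $r_{k_*}=L^{1-o(1)}$.

Fix a maximal $r_k$-separated set of faces at each level, using all faces at level zero. Give each of its points a parent at the next level, within distance $r_{k+1}$. Every face lies within $2r_k$ of its level-$k$ ancestor.

Let $A_0$ be the set of defects. For $k<k_*$, we construct $A_{k+1}$ from $A_k$ as follows.

- Call $x\in A_k$ *crowded* if some $x'\in A_k$ has $10r_k<|x-x'|\le s_k$.
- Among the uncrowded points, choose by a fixed rule a maximal set with mutual distances above $10r_k$. These *leaders* are more than $s_k$ apart. The *cluster* of a leader consists of the points of $A_k$ within $10r_k$ of it.
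- Each leader makes $m_k$ attempts, defined below. If one succeeds, remove its cluster and the remaining defects descending from it. The disc of radius $\rho_k$ about the leader becomes a *hole*.
- Let $A_{k+1}$ be the set of parents of the points that remain.

Points of $A_k$ outside a cluster are more than $s_k$ from its leader. Consequently, adjacent defects are removed together, and a new hole contains no surviving defect.

Let $P_j$ collapse the disc of radius $2\rho_j$ about each level-$j$ hole to its centre. Let it be the identity beyond radius $s_j/2$, and radially linear in between. Its Lipschitz constant is $(1-4\rho_j/s_j)^{-1}$. The map $\pi_k=P_{k-1}\circ\dots\circ P_0$ is therefore 2-Lipschitz, moves points by at most $r_k$, and is constant on every hole of level below $k$.

For a leader $x$ and $Q=4^{i+2}r_k$, with $1\le i\le m_k$, define the *wave*

$$\psi(y)=\chi(|\pi_ky-x|/Q),$$

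where $\chi$ equals 1 up to 2, equals 0 beyond 3, and is linear in between. Its gradient satisfies $|\nabla\psi|\le2/Q$ and is supported in the annulus $Q<|y-x|<4Q$.

A wave is constant on earlier holes and within $2r_k$ of each point of $A_k$. These sets contain all defective edges and the gradients of all earlier waves. Thus the gradients of different waves have disjoint supports, consisting of smooth edges.

For each wave, fix an edge $e_0$ with $\nabla\psi_{e_0}\ne0$ and put

$$f(s)=\prod_{e:\nabla\psi_e\ne0}F_e(u_e+s\nabla\psi_e),\qquad z=\frac{u_{e_0}}{\nabla\psi_{e_0}},\qquad I=\{s:\lfloor z+s\rfloor=\lfloor z\rfloor\}.$$

Given $\varphi$, let the attempts succeed independently with probability $\inf_If/f(0)$. On success, the joint weight contains $\inf_If$ in place of $f(0)$. This factor is *exactly invariant* under $\varphi\to\varphi+s\psi$ for $s\in I$.

### 3. Shifting the surface

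Fix $\mathcal Y$, the offsets, the smooth or defective labels, and the outcomes of the attempts below level $k$. Let $W(\varphi)$ be the corresponding joint density.

**Lemma 2.** Let $\vartheta$ be constant on each hole, and equal to an integer constant within $2r_k$ of each point of $A_k$. It may increase by an integer around the ring. Then there is a volume-preserving bijection $T_\vartheta$, which increases $N$ by that integer, such that

$$\frac{W(T_\vartheta\varphi)}{W(\varphi)}=\prod_{e:\nabla\vartheta_e\ne0}\frac{F_e(u_e+\nabla\vartheta_e)}{F_e(u_e)}.\tag{C3}$$

It changes $u_e$ only where $\nabla\vartheta_e\ne0$ and inside holes on which $\vartheta$ is not an integer.

*Proof.* Add $\vartheta$ to $\varphi$, and then treat the holes from the highest level to the lowest. When a hole is reached, the shift accumulated so far is a constant $\gamma$ on it. Add $s\psi$, where $\psi$ is its first successful wave and $s$ is the unique element of $I$ congruent to $-\gamma$ modulo 1.

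This step leaves the factor of that wave unchanged. It makes the shift an integer on the defects removed with the hole, and later steps vanish on those defects. All defective factors and all factors of earlier attempts are therefore preserved, which gives Eq. (C3).

The coordinate $z$ of each wave is changed only by its own step. That step rotates $z$ within its unit interval, by an amount that depends only on higher levels. The map is thus triangular, bijective and volume preserving.

If $\gamma$ is an integer, then $s=0$. Moreover, a lower hole on which $\psi\ne0$ lies inside the hole of $\psi$. This gives the last assertion. ∎

### 4. All defects are removed

Call an annulus of inner radius $Q$ *regular* if

$$Q^{-2}\sum_{e\text{ smooth}}q(u_e)^{-2}\le\lambda^2,$$

where the sum runs over edges in the annulus. By Eq. (C1), any $n$ disjoint annuli are all irregular with probability at most $(C/\lambda^2)^n$.

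In a regular annulus, every smooth edge has $q\ge1/(\lambda Q)$. For $|s|\le\lambda$, a shift by $s\psi$ changes $q$ by at most $6\lambda/(BQ)\le q/2$. Since $|(\ln F_e)''|\le24/(Bq)^2$, we have $|(\ln f)''|\le384\lambda^2/B^2\le\lambda^{-2}$ on this range. With $X=(\ln f)'(0)$, the attempt fails with probability at most

$$|X|+\lambda^{-2}\le\frac{e^{\lambda X}+e^{-\lambda X}}\lambda\le\frac2\lambda\,\frac{f(\lambda)+f(-\lambda)}{f(0)}.\tag{C4}$$

Every point of $A_k$ has a *witness*, defined recursively. At level zero it is the defect itself. A point of $A_{k+1}$ has a surviving child that is either crowded or in the cluster of a failed leader. Accordingly, its witness is one of the following:

- two level-$k$ witnesses whose points are at a distance in $(10r_k,s_k]$;
- the level-$k$ witness of a failed leader, together with that leader's $m_k$ annuli.

By induction, a level-$k$ witness lies within $2r_k$ of its point. Its defects are distinct and its annuli are disjoint.

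Fix a possible witness with $n_1$ defects and $n_2$ annuli. Fix the subset $J$ of its annuli that are irregular. We eliminate the other annuli level by level, starting from the top.

At level $k$, condition on the earlier outcomes and multiply the bounds (C4) for the relevant waves. Each resulting product of ratios equals $W(T_\vartheta\varphi)/W(\varphi)$, with $\vartheta=\sum\pm\lambda\psi$. This $\vartheta$ meets the hypotheses of Lemma 2 because $\lambda$ is an integer.

The map $T_\vartheta$ changes $u$ only inside these annuli. It therefore preserves the conditions imposed on the defects, on $J$ and on the lower levels. A change of variables shows that each eliminated annulus contributes a factor of at most $4/\lambda$.

There remains the event that the $n_1$ faces are defects and the annuli in $J$ are irregular. Bound it by the Cauchy-Schwarz inequality and Eq. (C2), and sum over $J$. The witness occurs with probability at most

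$$C'p_*^{n_1/2}\epsilon^{n_2},\qquad\epsilon=C/\lambda.$$

Let $p_k$ be the largest sum of $p_*^{n_1/2}\epsilon^{n_2}$ over the possible witnesses of one level-$k$ point. Since $r_{k+1}/r_k\le2^{4m_k}$, there are at most $C^{m_k}$ choices of positions at each step. Hence

$$p_0=\sqrt{p_*},\qquad p_{k+1}\le C^{m_k}\big(p_k^2+\epsilon^{m_k}p_k\big).$$

Fix $\lambda$ so that $2(C\epsilon)^m\le\min\{\epsilon,2^{-16m}\}$ for all $m\ge10$. Then fix $B$ and $p$ so that $p_0\le\epsilon^{10}$. Induction gives both $p_k\le\epsilon^{m_k}$ and $p_k\le r_k^{-4}$. Therefore

$$P(A_{k_*}\ne\emptyset)\le C'L^3r_{k_*}^{-4}\to0.$$

### 5. Adding and removing a boson

Let $\mathcal G$ be the event that $A_{k_*}=\emptyset$ and $\sum_{e\text{ smooth}}q(u_e)^{-4}\le C'L^3$. By Eq. (C1), we can choose $C'$ so that $P(\mathcal G)\ge\frac12$.

Let $\vartheta$ be the spatial coordinate of $\pi_{k_*}$ divided by $\mathcal L$. It is constant on every hole, increases by one around the ring, and satisfies $|\nabla\vartheta|\le2/\mathcal L$. The maps $T_{\pm\vartheta}$ thus change $N$ by $\pm1$.

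On $\mathcal G$, every smooth edge has $q\ge L^{-3/4}/C'$, which is much larger than $|\nabla\vartheta|$. The first-order terms cancel in the product of Eq. (C3) for the two signs, so

$$\frac{W(T_\vartheta\varphi)\,W(T_{-\vartheta}\varphi)}{W(\varphi)^2}\ge\exp\Big[-\frac{C'}{L^2}\sum_{e\text{ smooth}}q(u_e)^{-2}\Big]\ge e^{-C'L}.$$

Take the square root and integrate over $\mathcal G\cap\{N=n\}$, summing over all conditioned data. The Cauchy-Schwarz inequality and volume preservation give

$$P(\mathcal G,\,N=n)\le e^{C'L}\sqrt{P(N=n+1)\,P(N=n-1)}.$$

Summing over $n$ proves Eq. (7). ∎
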